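\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}_{n,\alpha}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\1{\mathbf{1}}
\def\hp{h_{\mathrm{per}}}

\title[Sharp rates for random $\Z^d$-SFTs]{Sharp rates for emptiness and entropy of random $\Z^d$-shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $d\geq2$ and an alphabet with $q\geq2$ symbols, and allow each of the $N=q^{n^d}$ patterns on a cube of side $n$ independently with probability $\alpha$. McGoff and Pavlov found the limiting probability that the resulting shift of finite type is empty, with an error exponentially small in $n$ when $\alpha\neq1/q$. We find the true rate for every $\alpha\neq1/q$. Below $1/q$ the error is positive and has exact order $n^2\alpha^n$. Above $1/q$ the probability of emptiness is $(1-\alpha)^{(1+o(1))N/n^d}$. At $\alpha=1/q$ we prove that the decay is doubly exponential in $n^d$, though slower than above $1/q$. We also determine the rates for both tails of the entropy.
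\end{abstract}

\maketitle

\section{Introduction}

A $\Z^d$-shift of finite type (SFT) consists of the colorings of $\Z^d$ that obey a finite list of local constraints. When $d\geq2$, emptiness of an SFT is undecidable, and a nonempty SFT need not have a finite orbit \cite{Berger}. SFTs with randomly chosen constraints are much better behaved. They were introduced by McGoff \cite{M} for $d=1$ and by McGoff and Pavlov \cite{MP} for all $d$. Broderick \cite{Br} later showed that they are typically finite when few patterns are allowed, and their factors and embeddings were studied in \cite{MP2}. Here we ask how fast the limits found in \cite{MP} are approached.

Let $\cA$ be an alphabet with $q\geq2$ symbols, let $F_n=[0,n)^d\subset\Z^d$, and put
\[
N=|\cA^{F_n}|=q^{n^d}.
\]
For $\omega\subset\cA^{F_n}$, let $X_\omega$ be the set of points of $\cA^{\Z^d}$ whose $F_n$-patterns all belong to $\omega$. Under $\PP$, each pattern belongs to $\omega$ independently with probability $\alpha$. Let $\cE_n$ be the event $X_\omega=\varnothing$, and let
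\[
\zeta(\alpha)=\prod_\gamma\bigl(1-\alpha^{|\gamma|}\bigr)^{-1},
\]
where $\gamma$ runs over the finite orbits in $\cA^{\Z^d}$.

The first main result of McGoff and Pavlov \cite[Theorem 1.1]{MP} says that $\PP(\cE_n)$ tends to $\zeta(\alpha)^{-1}$ if $\alpha<1/q$ and to $0$ otherwise, and that the error is exponentially small in $n$ provided that $\alpha\neq1/q$. For $\alpha>1/q$, their Proposition 3.2 gives the stronger bound $\exp(-e^{cn})$. Our main theorem finds the correct rate on both sides of the threshold and gives a rate at the threshold itself.

\begin{thm}\label{Thm:Empty}
Let $d\geq2$ and $\alpha\in(0,1)$. There are $c,C>0$ such that the following hold for large $n$.
\begin{enumerate}
\item If $\alpha<1/q$, then
\[
c\,n^2\alpha^n\leq\PP(\cE_n)-\zeta(\alpha)^{-1}\leq C\,n^2\alpha^n.
\]
\item If $\alpha=1/q$, then
\[
N^{\frac{d-1}{d+1}-o(1)}\leq-\log\PP(\cE_n)\leq C\,\frac{N\log^2n}{n^{2d}}.
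\]
\item If $\alpha>1/q$, then
\[
\PP(\cE_n)=(1-\alpha)^{(1+o(1))N/n^d}.
\]
\end{enumerate}
The same estimates hold for the event that $X_\omega$ has no finite orbit.
\end{thm}

An error bound $e^{-\rho n^d}$ for $\alpha\neq1/q$ is stated in the slides \cite{Mtalk}. Part (1) shows that it cannot hold below the threshold, and part (3) improves it above the threshold. The two bounds in (2) do not match. They show that the decay is doubly exponential in $n^d$ and that (3) fails at $\alpha=1/q$. We expect, but have not proved, that the exponent $(d-1)/(d+1)$ is correct.

We turn to entropy. Let $W_k(X)$ be the set of $F_k$-patterns appearing in $X$. The entropy of $X$ is $h(X)=\lim_k k^{-d}\log|W_k(X)|$. The periodic entropy $\hp(X)$ is the corresponding upper limit when only points with finite orbit are used. Either quantity is $0$ if there is nothing to count. By \cite[Theorems 1.2 and 1.4]{MP}, each of them deviates from $\log^+(\alpha q)=\max(0,\log(\alpha q))$ by a fixed amount with probability at most $e^{-\rho n^d}$. Both tails are in fact far smaller.

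\begin{thm}\label{Thm:Entropy}
Let $d\geq2$ and $\alpha\in(0,1)$.
\begin{enumerate}
\item If $0\leq\lambda<\log(\alpha q)$, then
\[
\PP\bigl(h(X_\omega)\leq\lambda\bigr)=(1-\alpha)^{(1+o(1))N/n^d}.
\]
\item If $\log^+(\alpha q)<\lambda<\log q$, then
\[
\PP\bigl(h(X_\omega)\geq\lambda\bigr)=\exp\bigl(-e^{(\lambda+o(1))n^d}\bigr).
\]
\end{enumerate}
The same statements hold with $\hp$ in place of $h$.
\end{thm}

Our last result gives the sharp form of \cite[Theorem 1.3]{MP} above the threshold.

\begin{thm}\label{Thm:Aperiodic}
Let $d\geq2$ and $1/q<\alpha<1$. The probability that $X_\omega$ is nonempty and has no finite orbit is $(1-\alpha)^{(1+o(1))N/n^d}$.
\end{thm}

Section \ref{Sect:Prelim} fixes notation and states the results that we quote. Section \ref{Sect:Sub} treats $\alpha<1/q$, where the error comes from overlapping orbits that depend on a single coordinate. Section \ref{Sect:Crit} treats $\alpha=1/q$ by a Peierls-type estimate for orbits whose size is a power of $N$. Section \ref{Sect:Entropy} proves the remaining statements. It shows that the cheapest way to lower the entropy is to forbid a set of about $N/n^d$ patterns that no configuration avoids. Section \ref{Sect:Discussion} lists some open questions.

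\section{Preliminaries}\label{Sect:Prelim}

\subsection{Basic notation}

Throughout, $n$ is large. Constants may depend on $q$, $d$, $\alpha$ and on other parameters fixed before $n$. The letters $c$ and $C$ denote positive constants that may change from line to line. Distances are measured in the $\ell_\infty$ norm, and a \emph{box} is a product of intervals in $\Z$. The \emph{window} of $x$ at position $t$ is $x[t]=x|_{t+F_n}\in\cA^{F_n}$. We write $W_m(\cdot)$ for the set of $F_m$-patterns appearing in a pattern, a configuration, or a set of these. A coloring of a torus $\Z^d/\Gamma$ is identified with its periodic lift.

\subsection{Correlation inequalities}

By the Harris inequality \cite{Harris}, decreasing functions of $\omega$ are positively correlated. We also need two bounds in the other direction. The first is Janson's inequality \cite[Theorem 2.14]{JLR}, and the second is the argument of Boppana and Spencer \cite{BS}.

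\begin{lemma}\label{Lem:Janson}
Let $S_1,\dots,S_r\subset\cA^{F_n}$ be nonempty, let $A_i$ be the event $S_i\subset\omega$, and let $P$ be the probability that no $A_i$ occurs.
\begin{enumerate}
\item Let $\mu=\sum_i\P(A_i)$, and let $\Delta$ be the sum of $\P(A_i\cap A_j)$ over all $(i,j)$ with $S_i\cap S_j\neq\varnothing$, including $i=j$. Then $P\leq\exp(-\mu^2/2\Delta)$.
\item Let $\delta_i$ be the probability that $A_i$ occurs together with some $A_j$ such that $j\neq i$ and $S_i\cap S_j\neq\varnothing$. Then $P\leq\prod_i(1-\P(A_i)+\delta_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (2)]
Fix $i$. Let $B$ be the event that no $A_j$ with $j<i$ and $S_j\cap S_i\neq\varnothing$ occurs, and let $B'$ be the event that none of the other $A_j$ with $j<i$ occurs. Then
\[
\P(A_i\mid B\cap B')\geq\P(A_i\mid B')-\P(A_i\setminus B\mid B')\geq\P(A_i)-\delta_i,
\]
because $A_i$ is independent of the decreasing event $B'$ and $A_i\setminus B$ is increasing. Multiply the complementary probabilities.
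\end{proof}

\subsection{Patterns with few windows}

The following estimate of McGoff and Pavlov is derived in \cite[Section 3.5]{MP} from their Lemmas 3.6, 3.7 and 3.12. Their argument applies to every sequence $k=k(m)$ in the stated range, so the bound is uniform in $k$.

\begin{prop}[\cite{MP}]\label{Prop:MP}
Let $\epsilon>0$, and let $m$ be sufficiently large. If $m^{1+1/(4d)}\leq k\leq m^{1+1/(2d)}$ and $j\geq m$, then at most $q^{(1+\epsilon)j}$ patterns $u\in\cA^{F_k}$ satisfy $|W_m(u)|=j$.
\end{prop}

\section{Emptiness below the threshold}\label{Sect:Sub}

In this section $\alpha<1/q$. Call a finite orbit $\gamma$ \emph{simple} if $|W_n(\gamma)|=|\gamma|$, and \emph{axial} if its points depend on only one coordinate. As in \cite{MP}, we compare emptiness with the absence of finite orbits. The product $\zeta(\alpha)^{-1}$ treats all orbits as if they were simple and had no windows in common. We show in Section \ref{Sect:Low} that exceptions with at most $5n/4$ windows are axial, and in Section \ref{Sect:Count} that all other exceptions are negligible.

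\subsection{Small sets of windows}\label{Sect:Low}

For $v=\pm e_i$, say that $w'\in\cA^{F_n}$ is a \emph{$v$-neighbor} of $w$ if $w'(a)=w(a+v)$ whenever $a,a+v\in F_n$. A nonempty set $W\subset\cA^{F_n}$ is \emph{extendable} if each of its members has a neighbor in $W$ in each of these $2d$ directions. In that case, a pattern on a box that appears in $W$ extends to any larger box with sides at most $n$ as a pattern that again appears in $W$. Write $p(m)=|W_m(W)|$ and $p(0)=1$. The first lemma is a version of the Morse--Hedlund theorem \cite{MH}.

\begin{lemma}\label{Lem:MH}
Let $W$ be extendable. Then either $W_n(X_W)=W$ and $|X_W|=|W|$, or $p$ is strictly increasing on $[0,n]$. In the second case,
\[
m+1\leq p(m)\leq|W|-(n-m)\qquad(0\leq m\leq n).
\]
\end{lemma}

\begin{proof}
The function $p$ is nondecreasing. Suppose that $p(m+1)=p(m)$ with $m<n$. If $m=0$, then only one symbol appears and the first alternative holds. Otherwise each $F_m$-pattern extends uniquely to each cube of side $m+1$ containing $F_m$. Passing to the adjacent $F_m$-pattern in direction $e_i$ is therefore a bijection of $W_m(W)$. These bijections commute, since any two of them can be applied inside one cube of side $m+1$. Hence each $F_m$-pattern extends to exactly one configuration whose $F_{m+1}$-patterns all appear in $W$. The windows of these configurations are exactly the members of $W$, which gives the first alternative.
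\end{proof}

\begin{lemma}\label{Lem:Axial}
Let $W$ be extendable with $|W|\leq5n/4$.
\begin{enumerate}
\item If two distinct points of $X_W$ agree on $F_n$, then there is an $i$ such that both depend only on the $i$th coordinate.
\item $X_W$ contains a simple orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are immediate under the first alternative of Lemma \ref{Lem:MH}, so assume the second. As $p(n)\leq5n/4$, some $m\in[1,n-2]$ has $p(m+1)=p(m)+1$. If every $F_m$-pattern determined the adjacent one in each direction $e_i$, we would have $p(m+1)=p(m)$. So, after renaming the axes, the box $R=F_m\cup(F_m+e_1)$ carries more than $p(m)$ patterns, and hence exactly $p(m+1)$.

Each $R$-pattern thus extends uniquely to each cube of side $m+1$ containing $R$. As in the previous proof, moving in the directions $e_2,\dots,e_d$ defines an action of $\Z^{d-1}$ on the $R$-patterns. Both $F_n$ and $F_n\cap(F_n+e_1)$ are unions of translates of $R$. Therefore each member of $W$ has unique neighbors in these directions, obtained by acting on all its $R$-patterns, and the resulting action on $W$ preserves the relation of being $e_1$-neighbors. Follow $e_1$-neighbors until a window recurs, and apply the action to this cycle. The result is a point of $X_W$ with finite orbit.

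Regard $X_W$ as a one-dimensional subshift whose letters are the colorings of hyperplanes perpendicular to $e_1$. A word of length $n$ is determined by one window, so there are at most $5n/4$ such words. The group $\Z^{d-1}$ acts on words, and it moves every word that has a nonconstant letter.

Let $y\neq y'$ agree on $F_n$. Up to reflection, they share a word of length $n$ that is followed by different letters in $y$ and $y'$. Every suffix of this word has two right extensions. Let $s$ be the length of its longest suffix consisting of constant letters. For $s<\ell<n$, the action produces a second word of length $\ell$ with two right extensions. Summing over lengths, there are at least $1+n+(n-1-s)$ words of length $n$, so $s\geq3n/4$.

Suppose that $y$ or $y'$ has a nonconstant letter. Then it has one next to a run of $s$ constant letters, say on the right of the run. For each $i\in[0,s)$ there is then a word of length $n$ whose first nonconstant letter is in place $i$, and by the action there are at least two. This gives $2s\geq3n/2$ words, a contradiction. Thus (1) holds.

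If the finite orbit found above is not simple, then it is axial by (1). A shortest segment between two equal windows then closes up to a simple orbit in $X_W$. This proves (2).
\end{proof}

\subsection{Counting exceptional orbits}\label{Sect:Count}

Put $m=\lceil n/\log n\rceil$. Fix $\epsilon>0$ and $D\geq2$ such that $(\alpha q^{1+\epsilon})^D\leq\alpha^2$. Call a quantity \emph{negligible} if it is $O(\alpha^ne^{-cn})$. The two sums
\begin{equation}\label{Eqn:Negl}
\sum_{j>Dn}\alpha^jq^{(1+\epsilon)j}\qquad\text{and}\qquad e^{o(n)}\sum_{j>5n/4}\alpha^jq^{j-n}
\end{equation}
are negligible. Recall also that $\Z^d$ has $j^{O(1)}$ subgroups of index $j$.

\begin{lemma}\label{Lem:LZ}
Uniformly in $j$, there are at most $q^{j-n+o(n)}$ sets $Y$ that are unions of one or two orbits of size at most $Dn$ and satisfy $|W_n(Y)|=j<|Y|$.
\end{lemma}

\begin{proof}
Lemma \ref{Lem:MH} gives $|W_m(Y)|\leq j-n+m$. Fix the stabilizers of the orbits, in $n^{O(1)}$ ways. It remains to count colorings of one or two tori.

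On an orbit $\gamma$, some $e_i$ has order at least $|\gamma|^{1/d}$. If $e_i$ and $e_{i'}$ are such vectors for the two orbits, then one of $e_i$, $e_{i'}$, $e_i+e_{i'}$ has order at least $|\gamma|^{1/(2d)}$ on each orbit $\gamma\subset Y$. Thus some $v\in\{0,1\}^d$ splits the tori into $O(n^{1-1/(2d)})$ cycles. The cyclic words read along these cycles have at most $|W_m(Y)|$ factors of length $m$ in all.

Encode the words one after another, as in \cite{ZL}. If the factor of length $m$ starting at the current place also starts at an earlier place, record both places and copy $m$ symbols, stopping early if the cycle ends. Otherwise record one symbol. At most $|W_m(Y)|$ symbols are recorded. There are $o(n/\log n)$ copying steps, each with $O(n^2)$ choices.
\end{proof}

\begin{lemma}\label{Lem:FW}
The number of pairs of distinct sequences in $\cA^\Z$ that have periods $a$ and $b$ and agree on $[0,\ell)$ is at most $q^{a+b-\ell}$. It is zero unless $a+b-\ell\geq2$.
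\end{lemma}

\begin{proof}
The $\ell$ equations form a graph on $\Z/a\sqcup\Z/b$. When $\ell=a+b-\gcd(a,b)$, the Fine--Wilf theorem \cite{FW} says that they force the sequences to coincide. The graph then has $\gcd(a,b)$ components, so it is a forest. For smaller $\ell$ it is a forest with $a+b-\ell$ components.
\end{proof}

Let $\cS$ be the set of simple orbits of size at most $Dn$. Define $\delta_\gamma$ as in Lemma \ref{Lem:Janson}(2), for the sets $W_n(\gamma)$ with $\gamma\in\cS$.

\begin{lemma}\label{Lem:Sums}
We have $\sum_{\gamma\notin\cS}\alpha^{|\gamma|}=O(n\alpha^n)$ and $\sum_{\gamma\in\cS}\delta_\gamma=O(n^2\alpha^n)$.
\end{lemma}

\begin{proof}
By \eqref{Eqn:Negl} and Lemma \ref{Lem:LZ}, orbits of size greater than $Dn$ and nonsimple orbits with more than $5n/4$ windows contribute negligibly to the first sum. The remaining orbits are axial by Lemma \ref{Lem:Axial}. Cut such an orbit, of size $j$, at two occurrences of one window. This gives two sequences with periods $a$ and $j-a$ that agree on $[0,n)$ and determine the orbit. They are distinct because $j$ is the least period. By Lemma \ref{Lem:FW}, these orbits contribute at most $d\sum_{j>n}j\alpha^jq^{j-n}=O(n\alpha^n)$.

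In the second sum, pairs $\gamma,\gamma'$ with more than $5n/4$ windows in all are negligible by Lemma \ref{Lem:LZ}. Any other overlapping pair is axial in a common direction. It then corresponds to two distinct cycles with a common vertex in the de Bruijn graph on the vertex set $\cA^n$. So $\gamma'$ contains a path that uses no edge of $\gamma$, has both ends on $\gamma$, and has its $e\geq0$ interior vertices off $\gamma$. Close this path into a cycle by an arc of $\gamma$ with $s\geq1$ vertices.

We obtain distinct sequences with periods $a=|\gamma|$ and $s+e$ that agree in $n+s-1$ consecutive places and have $j=a+e$ windows in all. For each $j$ there are at most $j^2$ choices of $(a,s)$. By Lemma \ref{Lem:FW}, the contribution is at most
\[
d\sum_{j>n}j^2\alpha^jq^{j-n+1}=O(n^2\alpha^n).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Empty}(1)}

By Lemmas \ref{Lem:Janson}(2) and \ref{Lem:Sums}, the probability that $X_\omega$ has no finite orbit is at most
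\[
\prod_{\gamma\in\cS}\bigl(1-\alpha^{|\gamma|}\bigr)\cdot\exp\Bigl(\frac1{1-\alpha}\sum_{\gamma\in\cS}\delta_\gamma\Bigr)\leq\zeta(\alpha)^{-1}\bigl(1+O(n^2\alpha^n)\bigr).
\]
It remains to bound $\PP(\cE_n)$ from below.

Let $k=\lceil n^{1+1/(3d)}\rceil$. Let $\cU$ consist of the patterns $u$ on the cubes $[-r,r]^d$, $k\leq r\leq2k$, for which $j=|W_n(u)|$ satisfies either $j>Dn$, or
\[
5n/4<j\leq Dn\quad\text{and}\quad m\leq|W_m(u)|\leq j-n+m.
\]
Apply Proposition \ref{Prop:MP} with window size $n$ in the first case. In the second case, apply it with window size $m$ and arbitrarily small $\epsilon$. By \eqref{Eqn:Negl}, the sum $\sum_{u\in\cU}\alpha^{|W_n(u)|}$ is negligible.

Suppose that $x\in X_\omega$ and that $X_\omega$ has no simple orbit. We claim that some $u_r=x|_{[-r,r]^d}$ lies in $\cU$. This is clear if $|W_n(u_{2k})|>Dn$. Otherwise $W_n(u_r)=W_n(u_{r+1})$ for some $r\in[k,2k)$. This set is extendable, and Lemmas \ref{Lem:MH} and \ref{Lem:Axial}(2) give $u_r\in\cU$. Hence $\cE_n$ occurs whenever all simple orbits and all members of $\cU$ are forbidden.

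The gain over $\zeta(\alpha)^{-1}$ comes from the classical link between Sturmian words and Farey fractions (see \cite{Berthe}). Assume that $0,1\in\cA$. For a reduced fraction $a/b\in[0,1]$ with $b\leq n$, the point $x(t)=\lfloor(t_1+1)a/b\rfloor-\lfloor t_1a/b\rfloor$ has a simple orbit of size $b$.

Let $a/b<a'/b'$ be consecutive among these fractions. In the strip $a/b<\xi<a'/b'$ of the $(\xi,\phi)$-plane, the lines $i\xi+\phi\in\Z$ with $0\leq i\leq n$ do not cross. Modulo $1$ in $\phi$, they cut the strip into $n+1$ cells, and the word $(\lfloor(i+1)\xi+\phi\rfloor-\lfloor i\xi+\phi\rfloor)_{0\leq i<n}$ is constant on each cell. Each window of either orbit arises from a point on an edge of the strip that lies on none of the lines. So the two orbits have at most $n+1$ windows in all. If $b+b'\geq n+2$, the probability that both are forbidden is at least
\[
1-\alpha^b-\alpha^{b'}+\alpha^{n+1}\geq(1-\alpha^b)(1-\alpha^{b'})\bigl(1+(1-\alpha)\alpha^{n+1}\bigr).
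\]
There are at least $cn^2$ fractions. A consecutive pair satisfies $b+b'>n$ and is determined by $(b,b')$, so at most $n$ pairs have $b+b'<n+2$. We can therefore choose $cn^2$ disjoint pairs to which the last inequality applies.

Apply the Harris inequality with one event for each chosen pair, one for each other simple orbit, and one for each $u\in\cU$. This gives
\begin{align*}
\PP(\cE_n)&\geq\zeta(\alpha)^{-1}\bigl(1+(1-\alpha)\alpha^{n+1}\bigr)^{cn^2}\prod_{u\in\cU}\bigl(1-\alpha^{|W_n(u)|}\bigr)\\
&\geq\zeta(\alpha)^{-1}(1+cn^2\alpha^n),
\end{align*}
as required. \qed

\section{Emptiness at the threshold}\label{Sect:Crit}

At $\alpha=1/q$, the expected number of allowed simple orbits of size about $V$ has order $V^{d-1}$, as long as $V$ is not too large. In Section \ref{Sect:Overlap} we show that enough of these orbits are nearly independent for $V$ almost as large as $N^{1/(d+1)}$. Section \ref{Sect:Patches} supplies the estimate needed for the opposite bound.

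\subsection{Overlaps of large orbits}\label{Sect:Overlap}

Fix $0<\theta<1/(d+1)$, so that $\theta<1/3$. Put $L=\lfloor N^{\theta/d}\rfloor$ and $V=L^d$. Let $\cL$ be the set of lattices with a basis $b_1,\dots,b_d\in\Z^d$ such that $|b_i-Le_i|\leq c_0L$. Choose $c_0$ so small that all nonzero lattice vectors have norm at least $L/2$, all indices lie in $[0.9V,1.1V]$, and different bases give different lattices. Then $|\cL|$ has order $V^d$.

In a torus $T=\Z^d/\Gamma$ with $\Gamma\in\cL$,
\begin{equation}\label{Eqn:Iso}
\text{at least $c|S|^{1/2}$ edges leave any $S\subset T$ with $|S|\leq|T|/2$.}
\end{equation}
To see this, follow \cite{CSC} and take a ball about $0$ of radius $O(|S|^{1/d})$ with at least $2|S|$ elements. By averaging, it contains a $v$ with $|(S+v)\setminus S|\geq|S|/2$. Writing $v$ as a sum of unit vectors gives $c|S|^{1-1/d}$ edges.

Call $x\in\cA^{\Z^d/\Gamma}$ \emph{generic} if, for every box $B\subset F_n$ with $|B|\geq2n^d/3$, the patterns $x|_{t+B}$ with $t\in\Z^d/\Gamma$ are distinct. For uniform $x$, two of them agree with probability $q^{-|B|}$. So the proportion of nongeneric $x$ is at most $n^{O(1)}V^2N^{-2/3}=o(1)$.

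Fix $\Gamma,\Gamma'\in\cL$ and a generic $x\in\cA^{\Z^d/\Gamma}$. Let $y$ be a uniformly random coloring of $T=\Z^d/\Gamma'$, and let
\[
S(y)=\{t\in T:y[t]\in W_n(x)\}.
\]

\begin{prop}\label{Prop:Overlap}
Uniformly in $\Gamma$, $\Gamma'$ and $x$,
\[
\E\bigl[q^{|S(y)|}\1_{S(y)\neq\varnothing}\bigr]\leq N^{o(1)}\Bigl(\frac{V^2}{N}+V\1_{\Gamma=\Gamma'}\Bigr).
\]
\end{prop}

The proof uses three lemmas and the following notation. For $t\in S=S(y)$, let $\pi(t)$ be the unique position with $y[t]=x[\pi(t)]$. Genericity gives
\begin{equation}\label{Eqn:Coherent}
\pi(t+v)=\pi(t)+v\quad\text{if $t,t+v\in S$ and }|F_n\cap(F_n+v)|\geq2n^d/3.
\end{equation}
Let $r=\lceil2n/3\rceil$. Split $F_n$ into its \emph{base} $[0,r)\times[0,n)^{d-1}$ and the remainder $H=[r,n)\times[0,n)^{d-1}$. The base of a window of $x$ determines the window. By \eqref{Eqn:Coherent},
\begin{equation}\label{Eqn:Gap}
\text{if $t,t+ie_1\in S$ and $0<i\leq n-r$, then the segment between them lies in $S$.}
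\end{equation}

Let $\partial S$ be the set of endpoints of edges between $S$ and $T\setminus S$. Its \emph{clusters} are its components when points at distance at most $10n$ are joined. Fix a maximal subset of $\partial S$ with mutual distances greater than $10n$, and call its elements \emph{net points}. Every cluster contains a net point. A cluster is \emph{small} if it contains at most $n$ of them, and it then has diameter $O(n^2)$. Let $J$ be the number of net points and $I\leq J$ the number of small clusters.

In the three lemmas, $S$ ranges over the possible values of $S(y)$ other than $\varnothing$ and $T$. We write $o(J)$ for $J$ times a quantity that tends to zero with $n$, uniformly in $S$.

\begin{lemma}\label{Lem:Shapes}
There are at most $V^IN^{o(J)}$ sets $S$ with given $I$ and $J$.
\end{lemma}

\begin{proof}
There are at most $I+J/n$ clusters, and the net points in each are connected by steps of length at most $30n$. Choosing a rooted spanning tree in each cluster, we get at most $V^{I+J/n}n^{O(J)}$ nets. The set $S$ is determined by its restrictions to the balls of radius $11n$ about the net points. By \eqref{Eqn:Gap}, it meets each line of direction $e_1$ in such a ball in $O(1)$ intervals. So each restriction has $\exp(O(n^{d-1}\log n))=N^{o(1)}$ possibilities.
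\end{proof}

\begin{lemma}\label{Lem:Gain}
There is a constant $\kappa>0$ such that
\[
|S+H|-|S|\geq\max\bigl(\kappa Jn^d,\;I(n-r-1)n^{d-1}\bigr).
\]
\end{lemma}

\begin{proof}
The left side equals $|(S+H')\setminus S|$ for every translate $H'$ of $H$ that contains $0$.

Fix $\eta\in(0,1/10)$ with $(1-\eta)^d\geq2/3$, and take $H'\supset[-\eta n,\eta n]^d$. Each net point is an endpoint of an edge from some $t\in S$ to some $t+e\notin S$. Then $y$ differs from the translate of $x$ given by $\pi(t)$ at a site $z\in(t+e+F_n)\setminus(t+F_n)$. At least $\lfloor\eta n\rfloor^d$ positions within $\eta n$ of $t$ have windows containing $z$. They lie in $S+H'$, and by \eqref{Eqn:Coherent} none lies in $S$. These sets are disjoint for different net points, which gives the first bound.

For the second bound, take $H'=(r-n,0]\times[0,n)^{d-1}$. It suffices to find $(n-r-1)n^{d-1}$ points of $(S+H')\setminus S$ within distance $n$ of each small cluster $K$. Lift $K$ to $\Z^d$, and keep the discrete gradient of $\1_S$ on the edges with endpoints in $K$, putting $0$ on all other edges. The result sums to zero around every unit square, because the boundary edges of a square belong to one cluster. It is therefore the gradient of a function on $\Z^d$, and this function is constant outside a box because $d\geq2$. Thus each line of direction $e_1$ enters $S$ within $K$ as often as it leaves $S$ within $K$.

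Let $t\in K$ have the least first coordinate, and let
\[
Q=\{t':|t'-t|\leq10n,\ t'_1\leq t_1\}.
\]
No point of $Q$ with $t'_1<t_1$ belongs to $\partial S$. So $\1_S$ is constant on $Q$, and it takes the other value at $t+e_1$. If $Q\cap S=\varnothing$, then $(t+e_1+H')\cap Q$ supplies the required points.

If $Q\subset S$, then \eqref{Eqn:Coherent} shows that $y$ agrees with a single translate of $x$ on $Q+F_n$. It differs from that translate at a site $z\in t+e_1+F_n$ with $z_1=t_1+n$. By \eqref{Eqn:Coherent} again, the $n^{d-1}$ positions with first coordinate $t_1+1$ whose windows contain $z$ are not in $S$. Hence $n^{d-1}$ lines leave $S$ within $K$, and each of them also enters $S$ within $K$. By \eqref{Eqn:Gap}, the $n-r-1$ points before each entry lie in $(S+H')\setminus S$.
\end{proof}

\begin{lemma}\label{Lem:Decode}
We have $\P(S(y)=S)\leq VN^{o(J)}q^{-|S+H|}$. If $|S|\leq\sqrt L$, then $\P(S(y)=S)\leq2VN^{-2/3}q^{-|S+H|}$.
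\end{lemma}

\begin{proof}
Identify $T$ with the integer points of a translate $\Pi$ of the half-open parallelepiped spanned by the basis of $\Gamma'$. Say that $t$ \emph{crosses} if $t+F_n\not\subset\Pi$. For a random translate, each $t$ crosses with probability $O(n/L)$.

Consider the nearest-neighbor components of $S$. Each meets $\partial S$, and $|\partial S|=O(n^dJ)$. So we can choose $\Pi$, depending only on $S$, such that just $o(J)$ components of size at most $\sqrt L$ contain a crossing position. At most one component has more than $|T|/2$ points, so by \eqref{Eqn:Iso} there are at most $1+o(J)$ components of size greater than $\sqrt L$.

Record $\pi$ at one point of each component that contains a crossing position, and record $y$ off $S+H$. We claim that these data determine $y$. By \eqref{Eqn:Coherent}, they determine the windows at all crossing positions in $S$. Now go through $\Pi$ in order of increasing first coordinate. An unknown site lies in $t+H$ for some noncrossing $t\in S$, and the base of that window is already known. This proves the claim and the first bound.

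If $|S|\leq\sqrt L$, we can choose $\Pi$ so that no point of $S$ crosses. Take $t\in S$ with the least first coordinate. The base of its window is disjoint from $S+H$, has at least $2n^d/3$ sites, and has at most $2V$ possible colorings. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Overlap}]
By the three lemmas, the sets with given $I$ and $J\geq1$ contribute at most
\begin{equation}\label{Eqn:Peierls}
VN^{\theta I-\max(\kappa J,\,I/3)+o(J)}\leq VN^{-(1-3\theta)\kappa J+o(J)}.
\end{equation}
For a suitable constant $J_0$, the sets with $J\geq J_0$ therefore contribute at most $1/N$ in all. If $J<J_0$, then every cluster is small, and by \eqref{Eqn:Iso} either $S$ or $T\setminus S$ has $O(n^{2d})$ points.

In the first case $I\geq1$, and the second bound of Lemma \ref{Lem:Decode} gives a contribution of at most
\[
N^{o(1)}VN^{-2/3}\sum_{I\geq1}(VN^{-1/3})^I\leq N^{o(1)}V^2/N.
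\]

In the second case the contribution is $O(V)$. This follows from \eqref{Eqn:Peierls} and the fact that $\pi(0)$ determines $y$ when $S=T$. It remains to see that this case forces $\Gamma=\Gamma'$. Let $b$ be a basis vector of $\Gamma'$, and fix a path of length $O(L)$ from $0$ to $b$. Since $Ln^{2d}=o(V)$, some translate of the path lies in $S$. Applying \eqref{Eqn:Coherent} along it shows that $b\in\Gamma$. Thus $\Gamma'\subset\Gamma$, and the ratio of the indices is less than $2$.
\end{proof}

\subsection{A count of necessary sets}\label{Sect:Patches}

The next lemma serves the same purpose as the repeat covers of \cite{MP}. By discarding windows with a short period, it achieves a much smaller error in the exponent.

\begin{lemma}\label{Lem:Patches}
There are a set $Z\subset\cA^{F_n}$ with $|Z|\leq N^{1-c}$, a constant $C_0$, and a family $\mathcal F$ of nonempty subsets of $\cA^{F_n}$ with the following properties.
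\begin{enumerate}
\item If $X_\omega\neq\varnothing$ and $\omega\cap Z=\varnothing$, then $\omega$ contains a member of $\mathcal F$.
\item At most $q^j\exp(C_0jn^{-d}\log n)$ members of $\mathcal F$ have size $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lfloor n/10\rfloor$. The \emph{core} of a window is its restriction to $[3s,n-3s)^d$. The window at $t$ determines the cores at all positions within $3s$ of $t$. Let $Z$ consist of the windows whose core agrees, on the overlap, with its translate by some $v$ with $0<|v|\leq s$. Then $|Z|\leq n^dNq^{-(n-7s)^d}\leq N^{1-c}$.

Let $x$ have no window in $Z$. Go through $\Z^d$ in order of increasing norm, and select $t$ if its core differs from the cores at all positions within $s$ of the points selected earlier. The number $J(r)$ of selected points of norm at most $r$ lies in $[1,(2r+1)^d]$. Hence some $r\leq n^{d+3}$ satisfies $J(r+2n)\leq(1+n^{-d})J(r)$. Let $t_1,\dots,t_J$ be the selected points of norm at most $r+2n$, in order, so that $J\leq n^{O(1)}$. Put
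\[
S=\{x[t_i+v]:i\leq J,\ |v|\leq2s\}.
\]
The family $\mathcal F$ of all sets obtained in this way satisfies (1).

Call $(i,i',a)$ a \emph{link} if $x[t_i+v]=x[t_{i'}+v']$ for some $|v|,|v'|\leq2s$ with $a=v-v'$. The core at $t_i+a+w$ then equals the core at $t_{i'}+w$ whenever $|w|\leq s$. Suppose that $(i,i',a)$ and $(i,i'',a')$ are distinct links with $i'\leq i''$ and $|a-a'|\leq s$. Then the core at $t_{i''}$ equals the core at $t_{i'}+a'-a$. This contradicts the selection rule if $i'<i''$, and the absence of windows from $Z$ if $i'=i''$. As $|a|\leq4s$, there are $O(1)$ links for each $i$. In particular, each member of $S$ arises from $O(1)$ pairs $(i,v)$, and so $J=O(|S|/n^d)$.

The set $S$ is determined by the $J$ \emph{patches} $x|_{t_i+[-2s,n+2s)^d}$, which we regard as patterns on disjoint cubes. Let $o=(\lfloor n/2\rfloor,\dots,\lfloor n/2\rfloor)$. Call the sites $t_i+o+v$ with $|v|\leq2s$ the \emph{central} sites of the $i$th patch. We record $O(J)$ equalities between boxes in the patches, each with $n^{O(1)}$ possibilities.

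First, for each link, record one equality of windows that produces it. These windows contain all central sites of their patches. So the central sites $t_i+o+v$ and $t_{i'}+o+v'$ are equated whenever $x[t_i+v]=x[t_{i'}+v']$.

Second, cover each patch having $|t_i|\leq r$ by $O(1)$ cubes $t+o+[-s,s]^d$ with $|t-t_i|\leq n$. By the selection rule, the core at $t$ equals the core at $t_{i'}+v$ for some $i'\leq J$ and $|v|\leq s$. This equates the part of the patch in that cube with a box of central sites.

The remaining patches number at most $n^{-d}J$ and have $O(J)$ sites in all. Thus the equalities leave at most $|S|+O(J)$ free symbols. For given $J$, at most $n^{O(J)}q^j$ sets $S$ have size $j$. Summing over $J=O(j/n^d)$ proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Empty}(2)}

Let $\alpha=1/q$. Apply Lemma \ref{Lem:Janson}(1) to the sets $W_n(\gamma)$, where $\gamma$ runs over the orbits of generic colorings of the tori $\Z^d/\Gamma$, $\Gamma\in\cL$. A lattice of index $j$ gives $(1-o(1))q^j/j$ such orbits, each allowed with probability $q^{-j}$. So $\mu$ has order $V^{d-1}$. Generic $x$ and $y$ have exactly $|S(y)|$ windows in common. By Proposition \ref{Prop:Overlap},
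\[
\Delta\leq\frac{N^{o(1)}}{V^2}\Bigl(|\cL|^2\frac{V^2}{N}+|\cL|V\Bigr)\leq N^{o(1)}V^{d-1},
\]
since $V^{d+1}\leq N$. The probability that $X_\omega$ has no finite orbit is therefore at most $\exp(-N^{(d-1)\theta-o(1)})$. Now let $\theta$ tend to $1/(d+1)$.

For the other bound, let $\epsilon=2C_0n^{-d}\log n$ and $\beta=(1-\epsilon)/q$. Lemma \ref{Lem:Patches} gives $\sum_{S\in\mathcal F}\beta^{|S|}\leq\sum_{j\geq1}e^{-\epsilon j/2}=O(n^d)$. By the Harris inequality,
\[
\P_{n,\beta}(\cE_n)\geq(1-\beta)^{|Z|}\prod_{S\in\mathcal F}\bigl(1-\beta^{|S|}\bigr)\geq\exp(-N^{1-c}).
\]
The density of $\P_{n,\beta}$ with respect to $\PP$ has second moment $(1+\epsilon^2/(q-1))^N$. The Cauchy--Schwarz inequality gives
\[
\PP(\cE_n)\geq\P_{n,\beta}(\cE_n)^2e^{-\epsilon^2N}\geq\exp\bigl(-CNn^{-2d}\log^2n\bigr),
\]
which completes the proof. \qed

\section{Entropy and emptiness above the threshold}\label{Sect:Entropy}

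Section \ref{Sect:Unavoidable} gives the lower bounds on probabilities. The matching upper bound, Proposition \ref{Prop:Lower}, follows the plan of proving large deviations by regularity \cite{CV,CDP}. We approximate $\1_\omega$ by a function of low complexity, show that the approximation preserves the number of periodic points, and solve the resulting extremal problem. The middle step is a transference argument in the spirit of \cite{CG}. As in \cite{CDP}, the Harris inequality lets us impose typical upper bounds while studying a lower tail.

\subsection{Unavoidable sets}\label{Sect:Unavoidable}

A set $U\subset\cA^{F_n}$ is \emph{unavoidable} if every configuration has a window in $U$. For $d=1$, the least size of such a set was found by Mykkeltveit \cite{Myk}. We use the random orders familiar from the theory of minimizers \cite{SWA}.

\begin{lemma}\label{Lem:Plant}
Let $\alpha\in(0,1)$, and let $Y\subsetneq\cA^{\Z^d}$ be an SFT, possibly empty. Then $\PP(X_\omega=Y)\geq(1-\alpha)^{(1+o(1))N/n^d}$.
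\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt n\rceil$, and order $\cA^{F_r}$ uniformly at random. Let $U$ be the set of windows $w$ for which $w|_{F_r}$ is the largest member of $W_r(w)$. Every configuration has a largest $F_r$-pattern, so $U$ is unavoidable. The proportion of windows with a repeated $F_r$-pattern is at most $n^{2d}q^{-r^d}$. Any other window lies in $U$ with probability $(n-r+1)^{-d}$. So we may fix an order with $|U|\leq(1+o(1))N/n^d$.

Let $Z$ be the set of windows containing a member of $W_{n-1}(Y)$. Since $h(Y)<\log q$, we have $|Z|\leq N^{1-c}$. With probability at least $\alpha^{|Z|}(1-\alpha)^{|U|+|Z|}$, we have $\omega\cap(U\cup Z)=W_n(Y)$. On this event $Y\subset X_\omega$. Conversely, each $x\in X_\omega$ has a window in $U$, and hence in $W_n(Y)$. The adjacent windows lie in $Z$, and hence also in $W_n(Y)$. Continuing, we get $W_n(x)\subset W_n(Y)$, so $x\in Y$ if $n$ is large.
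\end{proof}

\subsection{Lemmas for the lower tail}

Suppose that $0\leq\lambda<\log(\alpha q)$. Fix $\delta>0$ so small that $\alpha_0=\alpha-\delta$ satisfies $\alpha_0>\delta$ and $\log(\alpha_0q)>\lambda$. Then fix integers $b,K\geq4$ so large that, with $\rho=(1-2/K)^2$,
\begin{equation}\label{Eqn:Params}
(1-\delta)\Bigl(\frac b{b-1}\Bigr)^d<1-\frac\delta2,\qquad\alpha_0q^\rho>1,\qquad\log(\alpha_0q)-\frac{d\log q}K>\lambda.
\end{equation}
Put $m=b\lceil n/(b-1)\rceil$ and $k=Km$. For a function $g$ on $\cA^{F_n}$, let
\[
\tau_k(g)=\E_u\prod_{t\in(\Z/k)^d}g(u[t]),
\]
where $u$ is a uniformly random coloring of $(\Z/k)^d$. Define $\tau_m$ in the same way. All estimates below are uniform in $\beta\in[\alpha_0,\alpha]$.

\subsubsection{Regularity}

The cube $F_n$ has $2d$ facets, each with $n^{d-1}$ sites. Let $\cC$ be the family of sets $C_1\cap\dots\cap C_{2d}\subset\cA^{F_n}$ such that membership in $C_i$ does not depend on the symbols in the $i$th facet. Then $\log|\cC|\leq2dNq^{-n^{d-1}}$. Put $\epsilon=q^{-\lfloor n^{d-1}/10\rfloor}$. The next lemma is a variant of the weak regularity lemma of Frieze and Kannan \cite{FK}.

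\begin{lemma}\label{Lem:Reg}
There is a family $\cB$ of subsets of $\cA^{F_n}$, with $\log|\cB|\leq Ne^{-cn^{d-1}}$, that has the following property. For every $\omega$ there is a partition of $\cA^{F_n}$, all unions of whose parts lie in $\cB$, such that the function $p$ obtained by averaging $\1_\omega$ over each part satisfies
\begin{equation}\label{Eqn:Cut}
\Bigl|\sum_{w\in S}(\1_\omega-p)(w)\Bigr|\leq\epsilon N\qquad\text{for all }S\in\cC.
\end{equation}
\end{lemma}

\begin{proof}
Start from the trivial partition. If some $S$ violates \eqref{Eqn:Cut}, refine the partition by $S$. This raises the mean of $p^2$ by more than $\epsilon^2$. Then divide $[0,1]$ into $2/\epsilon$ equal intervals, and merge the parts whose averages lie in the same interval. This lowers the mean of $p^2$ by at most $\epsilon^2/4$. The process stops within $2\epsilon^{-2}$ steps, and each step has at most $|\cC|(2/\epsilon)^{4/\epsilon}$ outcomes. Let $\cB$ consist of all unions of parts of all partitions that can arise. Then $\log|\cB|=O(\epsilon^{-2}\log|\cC|+\epsilon^{-4})$.
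\end{proof}

\subsubsection{Counting periodic points}

Identify $(\Z/k)^d$ with $F_k$. Let $a=\lfloor k/2\rfloor$ and $o=(a,\dots,a)$. Divide the positions into $P_0=\{t_1=t_2=a\}$ and four boxes arranged in a pinwheel around it:
\begin{align*}
P_1&=\{t_1>a,\ t_2\geq a\},&P_2&=\{t_1\leq a,\ t_2>a\},\\
P_3&=\{t_1<a,\ t_2\leq a\},&P_4&=\{t_1\geq a,\ t_2<a\}.
\end{align*}
For $1\leq j\leq4$, obtain $R_j$ from $P_j$ by deleting its lowest $n-1$ layers in each of the first two directions. Let $R=R_1\cup\dots\cup R_4$. We use three properties of this arrangement.
\begin{enumerate}
\item[(P1)] Every window that meets $R_j$ has its position in $P_j$.
\item[(P2)] For each $i$, the windows with $t_i>a$ all miss one facet of $o+F_n$, and those with $t_i<a$ all miss the opposite facet.
\item[(P3)] If $S\subset P_j$, then $|(S+F_n)\cap R_j|\geq\rho|S|$, where the sum is taken in $\Z^d$.
\end{enumerate}
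The first two are immediate. For (P3), replace sites by unit cells. The increasing affine map of the real interval $[0,\ell)$ onto $[n-1,\ell)$ sends $[t,t+1)$ into $[t,t+n)$. Its slope is at least $1-2/K$ when $\ell\geq k/2-1$. Apply such maps in the first two coordinates and compare volumes.

Let $u$ be a uniformly random coloring of the torus, and obtain $u'$ by resampling the symbols in $R$.

\begin{lemma}\label{Lem:Repeats}
Let $\nu=2k^d-|W_n(u)\cup W_n(u')|$. Then $\E\beta^{-\nu}\leq\exp(o(n^{d-1}))$.
\end{lemma}

\begin{proof}
We refine the repeat covers of \cite{MP}. List the windows of $u$ and then those of $u'$, each in lexicographic order of position. Exactly $\nu$ of them equal an earlier one. Let $S$ and $S'$ be their sets of positions in $u$ and $u'$. List the independent variables $u(z)$, $z\in F_k$, and $u'(z)$, $z\in R$, in the same way.

Consider the boxes of variables $(t+F_n)\cap F_k$ in $u$, for $t\in S$, and $(t+F_n)\cap R_j$ in $u'$, for $t\in S'\cap P_j$, with sums taken in $\Z^d$. The equality of windows that produces such a box equates each of its variables with an earlier variable. This remains true if the earlier window wraps around the torus, since reduction modulo $k$ only lowers coordinates. By (P3), the boxes cover at least $\rho(\nu-k^{d-2})$ variables.

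Let $\ell=\lceil\log^2n\rceil$. A \emph{segment} is a row of $\ell$ variables, in direction $e_1$ or $e_2$, lying in one of the boxes. Let $\xi$ be the number of variables covered by segments. A box whose first two sides are both shorter than $\ell$ lies at a corner of $F_k$ or $R_j$ in the first two coordinates. Every other box is a union of segments. Hence
\[
\nu\leq\xi/\rho+O(\ell^2k^{d-2}).
\]
On each line, a minimal subfamily of segments with the same union covers each point at most twice. So at most $4\xi/\ell$ segments cover all $\xi$ variables. Each of these segments, together with the earlier variables it copies, can be specified in $n^{O(1)}$ ways. Once they are specified, the $\xi$ variables are determined by the others. Thus
\[
\P(\xi=j)\leq n^{O(j/\ell)}q^{-j}=q^{-(1-o(1))j}.
\]
Since $\beta q^\rho\geq\alpha_0q^\rho>1$, we get $\E\beta^{-\xi/\rho}=O(1)$. Therefore $\E\beta^{-\nu}\leq\exp(O(n^{d-2}\log^4n))$.
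\end{proof}

Let $f=\1_\omega/\beta$. Enumerate the torus as $t^1,\dots,t^{k^d}$, let $Q_i=\{t^j-t^i+o:j<i\}$, and define
\[
M(\omega)=\sum_i\E_{u,u'}\prod_{t\in Q_i}f(u[t])f(u'[t]).
\]
This is an increasing function of $\omega$. For fixed $u$ and $u'$, each product has mean at most $\beta^{-\nu}$ under $\P_{n,\beta}$. So Lemma \ref{Lem:Repeats} gives
\begin{equation}\label{Eqn:M}
\E_{n,\beta}M\leq\exp(o(n^{d-1})).
\end{equation}

\begin{lemma}\label{Lem:Counting}
Let $p$ be given by Lemma \ref{Lem:Reg}, and let $g=\min(1,p/\beta)$. Then
\[
\tau_k(f)\geq\tau_k(g)-n^{O(1)}\sqrt{\epsilon M(\omega)}.
\]
\end{lemma}

\begin{proof}
Replace $g$ by $f$ at one position at a time, and translate that position to $o$. This writes $\tau_k(f)-\tau_k(g)$ as a sum of $k^d$ terms
\[
\E_u\Bigl[(f-g)(u[o])\prod_{t\neq o}f_t(u[t])\Bigr],
\]
where in the $i$th term $f_t=f$ for $t\in Q_i$ and $f_t=g$ otherwise. Let $G\geq0$ be the average of the product over the symbols in $R$. The window at $o$ misses $R$, so the term is at least $\beta^{-1}\E[(\1_\omega-p)(u[o])G]$. Since $g\leq1$, we have $\E G^2\leq M(\omega)$.

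Fix the symbols outside $R\cup(o+F_n)$, and view $G$ as a function of $w=u[o]$. By (P1), $G$ is a product with one factor for each of $P_1,\dots,P_4$ and one for each position in $P_0\setminus\{o\}$. By (P2), we can group these factors as $G=\phi_1\cdots\phi_{2d}$, where $\phi_j\geq0$ does not depend on the $j$th facet of $w$.

Nonzero values of $p$ are at least $1/N$, so nonzero values of $\phi_j$ lie between $\exp(-n^{O(1)})$ and $\exp(n^{O(1)})$. Sorting the values of each $\phi_j$ into dyadic intervals therefore splits $G$ into $n^{O(1)}$ pieces with disjoint supports. Each piece has the form $\Lambda\psi_1\cdots\psi_{2d}$, where $\Lambda>0$, and $\psi_j$ takes values in $\{0\}\cup[1/2,1]$ and does not depend on the $j$th facet.

The product $\psi_1\cdots\psi_{2d}$ is an average of indicators of members of $\cC$. By \eqref{Eqn:Cut}, the piece contributes at most $\epsilon\Lambda$ in absolute value to $\E_w[(\1_\omega-p)G]$. It also contributes at most $16^d\E_wG^2/\Lambda$, since $G\geq4^{-d}\Lambda$ on its support. So it contributes at most $4^d(\epsilon\E_wG^2)^{1/2}$. Sum over the pieces, average over the fixed symbols, and sum over $i$.
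\end{proof}

\subsubsection{The extremal problem}

The size $N/n^d$ is detected by tori only slightly larger than a window. The next lemma passes from these to the larger torus of side $k$.

\begin{lemma}\label{Lem:Extremal}
Let $C_1$ be a constant, and let $g\colon\cA^{F_n}\to[0,1]$ satisfy $\sum_w(1-g(w))\leq C_1N/n^d$. Suppose that $g\geq\delta$ outside a set $B$ with $|B|\leq(1-\delta)N/n^d$. Then $\tau_k(g)\geq c$.
\end{lemma}

\begin{proof}
In a random coloring of $(\Z/m)^d$, each window is uniformly distributed. By \eqref{Eqn:Params}, with probability at least $\delta/2$ no window lies in $B$. Outside $B$ we have $\log(1/g)\leq(1-g)/\delta$, so the sum of $\log(1/g)$ over the windows outside $B$ has bounded mean. Markov's inequality now gives $\tau_m(g)\geq c$.

Cut both tori into blocks of side $m/b$. Let $\Phi$ be the product of $g$ over all windows of the small torus, regarded as a function of its $b^d$ blocks. Each of these blocks has $K^d$ lifts to the large torus. For a choice $\sigma$ of one lift of each block, let $\Phi_\sigma(u)$ be the value of $\Phi$ on the chosen blocks of $u$.

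A window of $u$ meets at most $b$ consecutive blocks in each direction, and so at most one lift of each block. Thus $g(u[t])$ occurs as the factor with index $t\bmod m$ in some $\Phi_\sigma(u)$. Distinct positions that are congruent modulo $m$ require distinct $\sigma$. Since $g\leq1$, it follows that $\prod_tg(u[t])\geq\prod_\sigma\Phi_\sigma(u)$. Applying Jensen's inequality once for each of the $b^d$ blocks gives
\[
\tau_k(g)\geq\E_u\prod_\sigma\Phi_\sigma(u)\geq\tau_m(g)^{K^{db^d}}.\qedhere
\]
\end{proof}

\subsection{The lower tail}

\begin{prop}\label{Prop:Lower}
If $0\leq\lambda<\log(\alpha q)$, then
\[
\PP\bigl(\hp(X_\omega)\leq\lambda\bigr)\leq(1-\alpha)^{(1-o(1))N/n^d}.
\]
\end{prop}

\begin{proof}
Let $\cD$ be the decreasing event in question, and let $\varphi(\beta)=-\log\P_{n,\beta}(\cD)$. Lemma \ref{Lem:Plant} with $Y=\varnothing$ shows that $0\leq\varphi(\alpha_0)\leq\varphi(\alpha)=O(N/n^d)$. Differentiating gives
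\[
\beta(1-\beta)\varphi'(\beta)=\E_{n,\beta}\bigl[\beta N-|\omega|\bigm|\cD\bigr].
\]
By the mean value theorem, this is $O(N/n^d)$ for some $\beta=\beta(n)\in[\alpha_0,\alpha]$. We work with this $\beta$, noting that $\PP(\cD)\leq\P_{n,\beta}(\cD)$.

Conditionally on $\cD$, each of the following has probability at least $5/6$:
\begin{enumerate}
\item[(a)] $\beta N-|\omega|\leq CN/n^d$;
\item[(b)] $M(\omega)\leq6\,\E_{n,\beta}M$;
\item[(c)] $|\omega\cap B|\leq\beta|B|+N/n^d$ for all $B\in\cB$.
\end{enumerate}
For (a), the Harris inequality bounds the conditional mean of $(|\omega|-\beta N)_+$ by its unconditional mean, which is at most $\sqrt N$. So $(\beta N-|\omega|)_+$ has conditional mean $O(N/n^d)$, and Markov's inequality applies. The events (b) and (c) are decreasing, so it suffices to bound their unconditional probabilities. For (b) this is Markov's inequality. By Hoeffding's inequality, (c) fails with probability at most $|\cB|\exp(-2N/n^{2d})=o(1)$.

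Suppose that $\omega\in\cD$ satisfies (a)--(c), and let $p$ and $g$ be as in Lemma \ref{Lem:Counting}. By (a), and by (c) applied to $\{p>\beta\}$,
\[
\beta\sum_w(1-g(w))=\beta N-|\omega|+\sum_w(p(w)-\beta)_+=O(N/n^d).
\]
The set $B=\{p\leq\delta\}$ lies in $\cB$ and satisfies $|\omega\cap B|\leq\delta|B|$. We claim that $|B|>(1-\delta)N/n^d$.

If not, Lemma \ref{Lem:Extremal} gives $\tau_k(g)\geq c$. By Lemma \ref{Lem:Counting}, (b) and \eqref{Eqn:M}, we also have $\tau_k(f)\geq c$. Thus at least $c(\beta q)^{k^d}$ colorings of $(\Z/k)^d$ are allowed. A proportion at least $q^{-dk^d/K}$ of them agree on the set $\{z\in F_k:\min_iz_i<n\}$. As in \cite[Lemma 4.3]{MP}, these colorings can be placed freely on the cubes $kt+F_k$, and periodic placements give finite orbits in $X_\omega$. Hence
\[
\hp(X_\omega)\geq\log(\beta q)-\frac{d\log q}K-o(1)>\lambda
\]
by \eqref{Eqn:Params}. This contradicts $\omega\in\cD$ and proves the claim.

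So with probability at least $\frac12\P_{n,\beta}(\cD)$, some $B\in\cB$ has $|B|>(1-\delta)N/n^d$ and $|\omega\cap B|\leq\delta|B|$. The Chernoff bound gives
\[
\P_{n,\beta}(\cD)\leq2|\cB|\exp\Bigl(-(1-\delta)\frac N{n^d}\Bigl[\delta\log\frac\delta{\alpha_0}+(1-\delta)\log\frac{1-\delta}{1-\alpha_0}\Bigr]\Bigr).
\]
Finally, $\log|\cB|=o(N/n^d)$, and the expression in square brackets tends to $-\log(1-\alpha)$ as $\delta\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:Empty}(3), \ref{Thm:Entropy} and \ref{Thm:Aperiodic}}

Each event in Theorems \ref{Thm:Empty}(3), \ref{Thm:Entropy}(1) and \ref{Thm:Aperiodic} implies that $\hp(X_\omega)\leq\lambda$ for a fixed $\lambda\in[0,\log(\alpha q))$. So Proposition \ref{Prop:Lower} gives the upper bounds. Lemma \ref{Lem:Plant} gives the lower bounds. For the first two statements take $Y=\varnothing$. For the third take a nonempty SFT without finite orbits. One exists over $\cA$ by \cite{Berger} and the standard recoding of symbols as marked binary blocks.

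It remains to prove Theorem \ref{Thm:Entropy}(2). Since $\hp\leq h$, it is enough to prove the lower bound for $\hp$ and the upper bound for $h$.

Choose a list of $\lceil e^{\lambda r^d}\rceil$ patterns on $F_r$. Let $Y$ consist of all translates of the configurations obtained by placing these patterns freely on the cubes $rt+F_r$. Then $\hp(Y)=h(Y)=r^{-d}\log\lceil e^{\lambda r^d}\rceil\geq\lambda$. Moreover,
\[
\PP(Y\subset X_\omega)=\alpha^{|W_n(Y)|}=\exp\bigl(-e^{(h(Y)+o(1))n^d}\bigr).
\]
Letting $r\to\infty$ gives the lower bound.

For the upper bound we use high moments, as in \cite{JOR}. Fix $\lambda'$ with $\log^+(\alpha q)<\lambda'<\lambda$. Let $K$ be a large integer, and now put $k=Kn$. Let $Z$ be the number of $u\in\cA^{F_{k+n-1}}$ with $W_n(u)\subset\omega$. If $h(X_\omega)\geq\lambda$, then $Z\geq e^{\lambda k^d}$ by subadditivity.

Fix a set $S$ of at most $e^{\lambda'n^d}$ windows. Call a position $t\in F_k$ \emph{old} for $u$ if $u[t]$ lies in $S$ or occurs at a lexicographically earlier position. If there are $j$ old positions, then $\PP(W_n(u)\subset\omega\mid S\subset\omega)=\alpha^{k^d-j}$. Some coset of $n\Z^d$ contains $i\geq j/n^d$ old positions, and their windows are disjoint. For each of them, record the member of $S$ or the earlier position. These data and the symbols outside the $i$ windows determine $u$. Hence
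\begin{align*}
\E[Z\mid S\subset\omega]&\leq n^d\sum_{i=0}^{K^d}\binom{K^d}{i}(|S|+k^d)^i\,q^{(k+n)^d-in^d}\alpha^{k^d-in^d}\\
&=n^dq^{(k+n)^d-k^d}\bigl(|S|+k^d+(\alpha q)^{n^d}\bigr)^{K^d}.
\end{align*}
This is at most $\exp((\lambda'+O(1/K)+o(1))k^d)$, and so at most $e^{\lambda k^d-1}$ once $K$ is large enough.

Let $s=\lfloor e^{\lambda'n^d}/k^d\rfloor$. Expand $Z^s$ as a sum over $s$-tuples of patterns, and apply the estimate to each pattern in turn, with $S$ the set of windows of the preceding ones. This gives $\E Z^s\leq e^{(\lambda k^d-1)s}$. By Markov's inequality, $\PP(h(X_\omega)\geq\lambda)\leq e^{-s}$. Letting $\lambda'\to\lambda$ completes the proof. \qed

\section{Discussion}\label{Sect:Discussion}

\begin{rmk}
The main question left open is whether $-\log\P_{n,1/q}(\cE_n)=N^{(d-1)/(d+1)+o(1)}$. The following heuristic suggests that it is. Lowering the density of $\omega$ from $1/q$ to $(1-\epsilon)/q$ costs about $\epsilon^2N$ in the exponent, while $\log\zeta((1-\epsilon)/q)$ has order $\epsilon^{-(d-1)}$. These costs balance at $\epsilon=N^{-1/(d+1)}$, where they match the lower bound in Theorem \ref{Thm:Empty}(2). To turn this into a proof one would need to control emptiness at that distance from the threshold. Lemma \ref{Lem:Patches} reaches only $\epsilon$ of order $n^{-d}\log n$.
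\end{rmk}

\begin{rmk}
The proofs of Theorems \ref{Thm:Empty}(1) and \ref{Thm:Entropy}(2) also work for $d=1$. The proof of Proposition \ref{Prop:Lower} does not, since a facet is then a single site. It would be interesting to find the constant that replaces $-\log(1-\alpha)$ in Theorem \ref{Thm:Empty}(3) when $d=1$, if there is one.
\end{rmk}

\begin{rmk}
For $\alpha<1/q$, Theorem \ref{Thm:Empty}(1) shows that $X_\omega$ is nonempty without finite orbits with probability $O(n^2\alpha^n)$. The orbits responsible for the error term play no role in this event, so its true probability should be much smaller. We have not determined it.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Berger} R. Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. 66 (1966).

\bibitem{Berthe} V. Berth\'e, \emph{Fr\'equences des facteurs des suites sturmiennes}, Theoret. Comput. Sci. 165 (1996).

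\bibitem{BS} R. Boppana and J. Spencer, \emph{A useful elementary correlation inequality}, J. Combin. Theory Ser. A 50 (1989).

\bibitem{Br} R. Broderick, \emph{Finite orbits in random subshifts of finite type}, Qual. Theory Dyn. Syst. 16 (2017); arXiv:1506.02600.

\bibitem{CV} S. Chatterjee and S. R. S. Varadhan, \emph{The large deviation principle for the Erd\H{o}s--R\'enyi random graph}, European J. Combin. 32 (2011).

\bibitem{CG} D. Conlon and W. T. Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. 184 (2016).

\bibitem{CDP} N. A. Cook, A. Dembo and H. T. Pham, \emph{Regularity method and large deviation principles for the Erd\H{o}s--R\'enyi hypergraph}, arXiv:2102.09100.

\bibitem{CSC} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993).

\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965).

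\bibitem{FK} A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999).

\bibitem{Harris} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960).

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JOR} S. Janson, K. Oleszkiewicz and A. Ruci\'nski, \emph{Upper tails for subgraph counts in random graphs}, Israel J. Math. 142 (2004).

\bibitem{M} K. McGoff, \emph{Random subshifts of finite type}, Ann. Probab. 40 (2012), 648--694.

\bibitem{Mtalk} K. McGoff, \emph{Random $\Z^d$ SFTs}, slides, BIRS workshop 16w5048, October 2016.

\bibitem{MP} K. McGoff and R. Pavlov, \emph{Random $\Z^d$-shifts of finite type}, J. Mod. Dyn. 10 (2016); arXiv:1408.4086. Numbering follows the arXiv version.

\bibitem{MP2} K. McGoff and R. Pavlov, \emph{Factor maps and embeddings for random $\Z^d$ shifts of finite type}, Israel J. Math. 230 (2019); arXiv:1705.00042.

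\bibitem{MH} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. 60 (1938).

\bibitem{Myk} J. Mykkeltveit, \emph{A proof of Golomb's conjecture for the de Bruijn graph}, J. Combin. Theory Ser. B 13 (1972).

\bibitem{SWA} S. Schleimer, D. S. Wilkerson and A. Aiken, \emph{Winnowing: local algorithms for document fingerprinting}, Proc. ACM SIGMOD, 2003.

\bibitem{ZL} J. Ziv and A. Lempel, \emph{A universal algorithm for sequential data compression}, IEEE Trans. Inform. Theory 23 (1977).

\end{thebibliography}

\end{document}
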